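\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{asser}[theorem]{Assertion}
\numberwithin{equation}{section}

\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\moins}{\textnormal{\textbf{-1}}}
\newcommand{\zero}{\textnormal{\textbf{0}}}
\newcommand{\plus}{\textnormal{\textbf{+1}}}
\newcommand{\bs}{\mathbf s}
\newcommand{\capa}{\textnormal{cap}}

\begin{document}

\title[The Blume-Capel model in infinite volume]{Metastability of the
two-dimensional Blume-Capel model in infinite volume: nucleation by
collision and a Mpemba effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

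\begin{abstract}
We consider the Metropolis dynamics of the Blume-Capel model on $\ZZ^2$
as the temperature vanishes. The phases $-1$ and $0$ are metastable, the
first one has the higher energy, and $+1$ is the ground state. We prove
that, in an open region of parameters, the process reaches the ground
state exponentially faster from $-1$ than from $0$, because colliding
droplets of $0$-spins create supercritical droplets of $+1$-spins. The
effect disappears if flips between $-1$ and $+1$ are forbidden, although
this changes no energy barrier and changes the capacities by a factor
which can be taken arbitrarily close to one. In infinite volume,
metastable lifetimes are thus not determined by the energy landscape.
\end{abstract}

\maketitle

\section{Introduction}

In the Blume--Capel model each site of the square lattice carries a spin
with values in $\{-1,0,+1\}$. A metastable phase may stand between the
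initial phase and the ground state, which makes the model a natural
place to ask how successive metastable transitions combine.

Let $\Omega=\{-1,0,1\}^{\ZZ^2}$. For a magnetic field $h$ and a chemical
potential $\lambda$, the formal Hamiltonian is
\begin{equation}
\HH(\sigma)\;=\;\sum_{\{x,y\}}\big(\sigma(y)-\sigma(x)\big)^2
\;-\;\lambda\sum_x\sigma(x)^2\;-\;h\sum_x\sigma(x)\;,
\end{equation}
where $\{x,y\}$ runs over the nearest-neighbor edges. Write $\moins$,
$\zero$, $\plus$ for the three constant configurations. The energy per
site drops by $a=h-\lambda$ from $\moins$ to $\zero$, and by
$b=h+\lambda$ from $\zero$ to $\plus$. We assume throughout that
\begin{equation}
\label{ab}
0\;<\;b\;\le\;a\;\le\;1/2\;.
\end{equation}

Let $\sigma^{x,k}$ be the configuration $\sigma$ with the spin at $x$
set to $k$. A flip between $-1$ and $+1$ is called \emph{direct}, and
the other ones are called \emph{unit} flips. Fix $\rho\in[0,1]$. The
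Metropolis dynamics at inverse temperature $\beta$ is the process
$\{\sigma_t:t\ge0\}$ which jumps from $\sigma$ to $\sigma^{x,k}$ at rate
\begin{equation}
\label{rates}
\exp\big\{-\beta\,[\HH(\sigma^{x,k})-\HH(\sigma)]_+\big\}
\end{equation}
if the flip is a unit one, and at $\rho$ times this rate if it is
direct. For every $\rho$ these rates satisfy detailed balance with
respect to $\HH$. The value $\rho=1$ gives the dynamics of
\cite{ll,llm}, and the value $\rho=0$ the one of \cite{mo01}.

In a fixed finite volume, the time-scales of such a chain can be read
off the energy landscape, and they do not depend on $\rho$. It is natural
to expect a similar description in infinite volume: the system passes
from the phase $-1$ to the phase $0$, forgets how it got there, and
waits for thermal fluctuations to create critical droplets of
$+1$-spins.

We prove that this description is false when direct flips are allowed.
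From $\zero$, the relaxation time is $\exp\{\beta[4/(3b)+O(1)]\}$. From
$\moins$, it is at most $\exp\{\beta[16/(3a)+O(1)]\}$, \emph{however
small $b$ is}. When $b$ is small compared to $a$, the system started
from the state of highest energy therefore overtakes, by an exponential
factor, the one started from the intermediate state. A reversal of this
kind is known as a Mpemba effect. For $\rho=0$ it does not occur.

The reason is that the first transition leaves nuclei of the second one
behind. Droplets of $0$-spins which merge may trap isolated negative
spins, and a trapped spin flips to $+1$ at no energy cost. Three
droplets can leave a pattern of such spins which spans an arbitrarily
large square of $+1$-spins.

For $\rho>0$ the dynamics is not attractive, and two arguments replace
monotonicity. The first one localizes the subcritical fluctuations of a
metastable phase. The second one shows that a large droplet of
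$+1$-spins survives and grows whatever the configuration around it.

The metastability of the Blume--Capel model in finite volume has been
studied by Cirillo and Olivieri \cite{co96}, Cirillo and Nardi
\cite{cn13}, Landim and Lemire \cite{ll}, and Cirillo, Nardi and Spitoni
\cite{cns17}. Landim, Lemire and Mourragui \cite{llm} considered
$\lambda=0$ on a torus which grows with $\beta$, and asked what happens
in infinite volume. There, the relaxation time of the Ising model has
been found by Dehghanpour and Schonmann \cite{ds97} in dimension two and
by Cerf and Manzo \cite{cm13} in higher dimension. Manzo and Olivieri
\cite{mo01} treated the Blume--Capel model with $\rho=0$, and exhibited
parameters for which the phase $0$ lasts much longer than it takes to
appear. These three articles deal with attractive dynamics. We borrow
from \cite{ds97} the nucleation and growth picture, but we use none of
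their theorems.

It is known that rates which are not comparable may give different
lifetimes for the same Hamiltonian \cite{prbn}, and that on suitably
constructed graphs a bounded change of the conductances may change the
order of the mixing time \cite{dp13}. Mpemba effects for Markov chains,
including examples based on mean-field metastability, are discussed in
\cite{lr17,tblrv}; see \cite{pmla} for a recent study of the
thermodynamic limit. We know of no earlier proof of an exponential
effect of this kind for a short-range spin system in infinite volume.

\section{Notation and Results}

Let $\PP_\sigma$ be the law of the process started from $\sigma$, and
let $o$ be the origin of $\ZZ^2$. The parameter $\rho=\rho_\beta$ may
depend on $\beta$. We say that \emph{direct flips are allowed} if
$\rho_\beta>0$ and $\beta^{-1}\log\rho_\beta\to0$. This covers every
fixed $\rho\in(0,1]$.

\smallskip\noindent{\bf The relaxation time.}
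For $0<g\le1/2$, let $n_g$ be the largest integer strictly smaller than
$2/g$, and let
\begin{equation*}
\Gamma(g)\;=\;4(n_g+1)\;-\;g\,\big[\,n_g(n_g+1)+1\,\big]\;.
\end{equation*}
This is the energy of the critical droplet of the Ising model in a field
$g$ \cite{ns91}. With $\vartheta=2/g-n_g\in(0,1]$ we have
$\Gamma(g)=4/g+2-g(1-\vartheta+\vartheta^2)$, so that
\begin{equation}
\label{gam}
4/g+1\;<\;\Gamma(g)\;<\;4/g+2\;.
\end{equation}
In the next three statements $t=e^{\kappa\beta}$, where $\kappa>0$ is
fixed, and the limits are taken as $\beta\to\infty$. The first result
states that, from $\zero$, the process behaves as the theory of
homogeneous nucleation predicts.

\begin{theorem}
\label{t1}
For any choice of $\rho_\beta\in[0,1]$,
\begin{align*}
&\lim\PP_\zero[\,\sigma_t(o)=0\,]=1
&&\text{if } \kappa<\Gamma(b)/3\;,\\
&\lim\PP_\zero[\,\sigma_t(o)=+1\,]=1
&&\text{if } \kappa>\Gamma(b)/3+5\;.
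\end{align*}
\end{theorem}

The main result of the article concerns the process started from
$\moins$.

\begin{theorem}
\label{t2}
{\rm (a)} For any choice of $\rho_\beta\in[0,1]$,
\begin{equation*}
\lim\PP_\moins[\,\sigma_t(o)=-1\,]=1
\quad\text{if } \kappa<\Gamma(a)/3\;.
\end{equation*}
{\rm (b)} If $\rho=0$,
\begin{equation*}
\lim\PP_\moins[\,\sigma_t(o)=+1\,]=0
\quad\text{if } \kappa<\Gamma(b)/3\;.
\end{equation*}
{\rm (c)} If direct flips are allowed,
\begin{equation*}
\lim\PP_\moins[\,\sigma_t(o)=+1\,]=1
\quad\text{if } \kappa>\tfrac43\,\Gamma(a)+5\;.
\end{equation*}
\end{theorem}

\noindent{\bf The Mpemba effect.}
The threshold in (c) does not depend on $b$, while $\Gamma(b)\to\infty$
as $b\to0$. By \eqref{gam}, the two theorems have the following
consequence.

\begin{corollary}
\label{cor}
Assume that $1/b\ge 4/a+6$. Then $\frac43\Gamma(a)+5<\Gamma(b)/3$. For
every $\kappa$ strictly between these two numbers, if direct flips are
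allowed,
\begin{equation*}
\lim\PP_\moins[\,\sigma_t(o)=+1\,]=1
\quad\text{and}\quad
\lim\PP_\zero[\,\sigma_t(o)=0\,]=1\;,
\end{equation*}
whereas $\lim\PP_\moins[\,\sigma_t(o)=+1\,]=0$ if $\rho=0$.
\end{corollary}

The lifetime of the phase $0$ thus depends on the way it has been
prepared. No Markov chain on the three phases which moves from $-1$ to
$0$ and from $0$ to $+1$ can describe both initial conditions.

\smallskip\noindent{\bf Capacities.}
Denote by $D_\rho$ the Dirichlet form of the dynamics in a finite volume
with a fixed boundary condition. We show in Section \ref{s3} that the
communication heights do not depend on $\rho$ and that, in every volume
and at every temperature,
\begin{equation}
\label{dir}
D_0(f)\;\le\;D_\rho(f)\;\le\;(1+2\rho)\,D_0(f)\;.
\end{equation}
The same comparison follows for capacities, spectral gaps and
logarithmic Sobolev constants. Take $\rho_\beta=1/\beta$. All these
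quantities are then asymptotically equal to the ones for $\rho=0$,
uniformly in the volume. Yet, by Corollary \ref{cor}, the relaxation
times differ by an exponential factor. Sharp estimates of capacities, on
which the finite-volume theory rests \cite{bl2,bh15}, cannot by
themselves give the lifetimes in infinite volume.

The exponent in Theorem \ref{t2}(c) arises as follows. The phase $-1$
lasts at least a time $e^{\beta\Gamma(a)/3}$. During this time, three
droplets of $0$-spins are born close to each other at rate
$e^{-3\beta\Gamma(a)}$ per unit area. They then produce a supercritical
droplet of $+1$-spins with a probability which is not exponentially
small. These droplets have density $e^{-8\beta\Gamma(a)/3}$, hence lie
at distance $e^{4\beta\Gamma(a)/3}$ from each other, and they grow at a
speed at least $e^{-4\beta-o(\beta)}$.

We do not obtain the exact exponent. Theorem \ref{t2} determines it only
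up to a factor $4$ and an additive constant, and it does not give the
sharp answer for $\lambda=0$. Collisions between droplets born far from
each other are much more frequent than the ones we use. We expect them
to bring the exponent down to $\Gamma(a)/3+O(1)$ for all $b\le a$, and
we leave this as an open question.

\smallskip
The article is organized as follows. Section \ref{s3} collects
elementary facts on flips and on reversible chains. In Section \ref{s4}
we control the fluctuations of the metastable phases. Section \ref{s5}
deals with the emergence of a supercritical droplet of $+1$-spins, and
Section \ref{s6} with its growth. The theorems are proved in Section
\ref{s7}.

\section{Flips and reversible Markov chains}
\label{s3}

Distances refer to the maximum norm unless otherwise stated, and the
neighbors of a site are its four nearest neighbors. The positive
constants $c_0$, $C_0$ may change from line to line. They may depend on
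$a$, $b$ and on the quantities declared to be fixed, but not on $\beta$,
$\rho$ or the initial configuration. All estimates are meant for $\beta$
large.

\smallskip\noindent{\bf The cost of a flip.}
Let $S=S(x)$ be the sum of the spins of the neighbors of $x$. The flips
$-1\to0$, $0\to+1$ and $-1\to+1$ at $x$ change the energy by
\begin{equation}
\label{cost}
-4-2S-a\;,\qquad 4-2S-b\;,\qquad -4S-a-b\;,
\end{equation}
respectively. We call this change the \emph{cost} of the flip. By
\eqref{ab}, each cost has absolute value at least $b$. A flip is
\emph{downhill} if its cost is negative and \emph{uphill} otherwise. We
shall use the following facts constantly.
\begin{itemize}
\item[(F1)] The flip $-1\to0$ is downhill if $S\ge-2$, and the flip
$0\to-1$ if $S\le-3$. The first case holds at any site with one positive
neighbor or with two non-negative neighbors.
\item[(F2)] The flip $0\to+1$ is downhill if $S\ge2$, and the flip
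$+1\to0$ if $S\le1$.
\item[(F3)] The flip $-1\to+1$ is downhill if $S\ge0$, and the flip
$+1\to-1$ if $S\le-1$. In both cases the flip to $0$ is also downhill.
\end{itemize}

By \eqref{cost},
$\HH(\sigma^{x,-1})+\HH(\sigma^{x,+1})-2\HH(\sigma^{x,0})=8+a-b>0$. A
direct flip can therefore be replaced by two unit flips without raising
the maximal energy, and the communication heights do not depend on
$\rho$. Let $\mu$ be the Gibbs measure of a finite volume. The
conductance of a unit flip is the minimum of $\mu$ at its two ends.
Hence the conductance of a direct flip is at most $\rho$ times that of
either of the two unit flips which replace it. Since
$(u+v)^2\le2u^2+2v^2$, this proves \eqref{dir}.

A site is \emph{stable} if no flip at this site is downhill. A rectangle
$R$ is a \emph{plus droplet} if its spins are equal to $+1$ and all
spins at distance one from $R$ are non-negative. Any subrectangle of a
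plus droplet is a plus droplet.

\begin{lemma}
\label{stable}
Let $R$ be the smallest rectangle which contains a given connected set
of positive spins. If all sites within distance one of $R$ are stable,
then $R$ is a plus droplet.
\end{lemma}

\begin{proof}
Suppose that $z$, $z-e_1$, $z-e_2$ belong to $R$ and that the last two
spins are positive. By (F1), the spins at $z$, $z-e_1+e_2$ and
$z+e_1-e_2$ are non-negative, and then so are the ones at $z+e_1$ and
$z+e_2$. Thus $S(z)\ge2$, and $\sigma(z)=+1$ by (F2). The same holds for
the other three orientations. A connected set which is closed under this
rule is a rectangle, so that $R$ is positive. By (F1), the spins around
$R$ are non-negative.
\end{proof}

\noindent{\bf Graphical construction.}
Attach to each pair $(x,k)$ a Poisson clock of rate one, and to each
ring a uniform variable. At a ring, the spin at $x$ is set to $k$ if
this variable is smaller than the rate of the flip; see \cite{lig}.
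Freezing the spins outside a set $\Lambda$ at a value $s$ defines the
\emph{process in $\Lambda$} with boundary condition $s$.

Start this process and the infinite one from the same configuration. A
discrepancy must travel from $\Lambda^c$ along a path of successive
rings, and a given path of length $r$ is run through before time $t$
with probability at most $(3et/r)^r$. Hence, for $t\ge1$ and for $x$ at
distance at least $\beta t$ from $\Lambda^c$,
\begin{equation}
\label{cone}
\PP\big[\,\text{the two processes differ at $x$ before time $t$}\,\big]
\;\le\;e^{-t}\;.
\end{equation}

We shall often \emph{force} a sequence of flips. Prescribe, at a
stopping time, a bounded number of flips in a set $U$ of bounded size.
Suppose that $j$ of them are direct and that, whatever the spins outside
$U$, the positive parts of their costs add up to at most $E$. Then these
flips are performed in order within one unit of time, with no other flip
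in $U$ meanwhile, with conditional probability at least
\begin{equation}
\label{force}
c_0\,\rho^{\,j}\,e^{-\beta E}\;.
\end{equation}
This remains true if we also forbid all other uphill flips in a set of
$e^{o(\beta)}$ sites, because the forbidden flips have a bounded total
rate.

\smallskip\noindent{\bf Hitting times.}
In the next lemma we consider the process in a finite set $\Lambda$. The
chain \emph{reflected} at a set of configurations is obtained by
suppressing the jumps which leave it, and $H_{\ms A}$ is the hitting
time of $\ms A$.

\begin{lemma}
\label{rev}
Let $\ms C$ be a set of configurations, and let $\eta\in\ms C$.

{\rm (i)} For all $\xi$ and $t$,
$\PP_\eta[\sigma_t=\xi]\le e^{-\beta[\HH(\xi)-\HH(\eta)]}$. If each flip
which leaves $\ms C$ leads to an energy at least $\HH(\eta)+E$, then
\begin{equation*}
\PP_\eta[\,H_{\ms C^c}\le t\,]\;\le\;
2\,|\Lambda|\,|\ms C|\,t\,e^{-\beta E}\;.
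\end{equation*}

{\rm (ii)} Suppose that each $\xi\in\ms C$ is joined to $\eta$ by a path
of unit flips in $\ms C$ whose energy does not exceed $\HH(\xi)+E$.
Then, for the chain reflected at $\ms C$, the mean hitting time of
$\eta$ is at most $|\ms C|^2e^{\beta E}$ from any starting point.
\end{lemma}

\begin{proof}
By stationarity, $\mu(\eta)\PP_\eta[\sigma_t=\xi]\le\mu(\xi)$. The
expected number of jumps from $\xi$ to $\xi'$ before time $t$ is
therefore at most $t\mu(\xi')/\mu(\eta)$. Summing over the jumps which
leave $\ms C$ gives (i).

The mean time spent at $\xi\ne\eta$ before $H_\eta$ is largest when the
chain starts from $\xi$, and it is then equal to
$\mu(\xi)/\capa(\xi,\eta)$. By the Thomson principle \cite{bh15},
applied to the unit flow along a self-avoiding path, this ratio is at
most $|\ms C|e^{\beta E}$. It remains to sum over $\xi$.
\end{proof}

\section{The fluctuations of a metastable phase}
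\label{s4}

In this section and the next one, $s\in\{-1,0\}$ is the initial phase
and $\bs$ is the corresponding constant configuration. Let $g=a$ if
$s=-1$ and $g=b$ if $s=0$, and write $\Gamma=\Gamma(g)$. All processes
in finite sets have boundary condition $s$. Let
\begin{equation*}
\tau\;=\;e^{2\beta}\;,\qquad I_j\;=\;[\,j\tau\,,\,(j+1)\tau\,)\;.
\end{equation*}
Note that $\Gamma>9$ by \eqref{gam}.

\begin{proposition}
\label{p4}
Fix $r\ge1$ and $2<\kappa_1<\Gamma/3$. Let $T=e^{\kappa_1\beta}$, and
let $V$ be a square of side at most $5\beta T$. For the process in $V$,
uniformly in $x\in V$ and $j\le T/\tau$,
\begin{equation*}
\lim_{\beta\to\infty}\PP_\bs\big[\,\sigma_t(y)=s\text{ for all }
|y-x|\le r,\ t\in I_j\,\big]\;=\;1\;.
\end{equation*}
\end{proposition}

We first examine the process in a rectangle $\Lambda$ with sides at most
$\beta^4$. Let $\ms C$ be the set of configurations which can be reached
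from $\bs$ by unit flips while the energy stays strictly below
$\HH(\bs)+\Gamma$. By the remark which follows (F3), each flip which
leaves $\ms C$ leads to an energy at least $\HH(\bs)+\Gamma$.

\begin{lemma}
\label{land}
Each $\xi\in\ms C$ has at most $n_g(n_g+1)$ spins different from $s$,
and it is joined to $\bs$ by a path of unit flips in $\ms C$ whose
energy does not exceed $\HH(\xi)+(n_g-1)g$.
\end{lemma}

\begin{proof}
Let $A=\{x:\xi(x)\ne s\}$ and $B=\{x:\xi(x)=+1\}$. For a finite set $U$
with perimeter $|\partial U|$, let $\phi(U)=|\partial U|-g|U|$. The
difference $\HH(\xi)-\HH(\bs)$ is at least $\phi(A)$ if $s=0$. As
$b\le a$, it is at least $\phi(A)+\phi(B)$ if $s=-1$.

Let $k_*=n_g(n_g+1)+1$. Since $|\partial U|\ge4\sqrt{|U|}$, we have
$\phi(U)>0$ for $0<|U|\le k_*$. If $|U|=k_*$, the perimeter is even and
larger than $4n_g+2$, so that $\phi(U)\ge\Gamma$. This proves the first
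claim, and shows that $\bs$ is the unique minimum of $\HH$ on $\ms C$.

For the second claim it is enough to join each $\xi\ne\bs$ to a
configuration of lower energy by such a path. This is clear if some site
of $\Lambda$ is unstable, so assume that all of them are stable.

If $s=0$, there is no negative spin, because the leftmost of the lowest
ones would be unstable. The components of $B$ are then rectangles by
(F2). If $s=-1$, no positive spin is adjacent to $\Lambda^c$, because
the end of a run of such spins would have $S\le1$. By Lemma
\ref{stable}, the components of $B$ are rectangles surrounded by
$0$-spins. If moreover $B$ is empty, the components of $A$ are
rectangles by (F1).

In all cases there is a rectangle of equal spins, surrounded by spins
one unit lower, whose shortest side has length $2\le w\le n_g$. Lower
the spins of one such side one by one, starting from a corner. For some
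$g'\in\{a,b\}$ with $g'\le g$, the first $w-1$ flips cost $g'$ each and
the last one costs $g'-2$. The total cost $wg'-2$ is negative. If this
path stays in $\ms C$, we are done. Otherwise
$\HH(\xi)+(n_g-1)g\ge\HH(\bs)+\Gamma$, and any path from $\xi$ to $\bs$
in $\ms C$ will do.
\end{proof}

A \emph{birth} is a flip at a site whose spin and four neighboring spins
are equal to $s$. Its cost is at least $4-g$. It can only occur at a
ring whose uniform variable is smaller than $e^{-(4-g)\beta}$, and we
call such rings \emph{sparks}. Consider the following property of a pair
$(x,t)$:
\begin{equation}
\label{star}
\begin{gathered}
\text{if $\sigma_t(x)\ne s$, there is a spark within distance $\beta^3$
of $x$}\\
\text{in the time interval $(t-\tau,t]$.}
\end{gathered}
\end{equation}

\begin{lemma}
\label{exc}
Fix $k\ge1$. For the process in $\Lambda$ started from $\bs$, property
\eqref{star} holds for all $x\in\Lambda$ and $t\le k\tau$ with
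probability at least $1-\tau e^{-\beta\Gamma+o(\beta)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{land}, $|\ms C|=e^{o(\beta)}$. By Lemma \ref{rev}(i), we
may replace the process by the one reflected at $\ms C$. Its excursions
from $\bs$ start at sparks, and the expected number of sparks before
time $k\tau$ is at most one. It is thus enough to show that, with
probability at least $1-e^{-c_0\beta^2}$, an excursion lasts less than
$\tau$ and only changes spins within distance $\beta^3$ of one of its
earlier births.

By Lemmata \ref{rev}(ii) and \ref{land}, the mean time to reach $\bs$
from any configuration of $\ms C$ is at most
\begin{equation}
\label{ret}
e^{(n_g-1)g\beta+o(\beta)}\;,\qquad\text{and}\quad(n_g-1)g<2-g\;.
\end{equation}
The bound on the duration follows from the Markov property.

Let $\HH_0(\sigma)=\sum(\sigma(y)-\sigma(x))^2$ be the interface energy.
If $s=0$, call \emph{exceptional} the flips of a $0$-spin which has at
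most one non-zero neighbor. If $s=-1$, call exceptional the flips which
increase $\HH_0$ and the flips $-1\to+1$. We claim that, from any
configuration of $\ms C$, the chain reaches $\bs$ without an exceptional
flip with probability at least $c_0$.

The exceptional flips for $s=0$, and the flips which increase $\HH_0$
for $s=-1$, cost at least $2-g$. By \eqref{ret}, the probability that
one of them occurs before $H_\bs$ vanishes. Any other exceptional flip
is a flip $-1\to+1$ at a site where $S\ge0$. It competes with the flip
to $0$, which is at least as likely and lowers $\HH_0$ by at least $4$.
With probability at least $2^{-C_0}$, the first $C_0$ such competitions
are won by the flip to $0$. As $\HH_0$ is bounded on $\ms C$, for $C_0$
large there are no further ones unless $\HH_0$ increases. This proves
the claim. Consequently, an excursion contains at most $\beta^2$
exceptional flips with probability at least $1-e^{-c_0\beta^2}$.

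We now use the perimeter argument of bootstrap percolation \cite{al88}.
Take the sites of the exceptional flips performed so far in the
excursion, together with their neighbors. Add repeatedly any site with
two neighbors in the set, and call $Y$ the resulting set. These
additions do not increase the perimeter. Thus
$|\partial Y|\le12\beta^2$, and the components of $Y$ have diameter at
most $\beta^3$.

All spins different from $s$ lie in $Y$. For $s=0$ this is clear. For
$s=-1$ we prove by induction that, in addition, all neighbors of
positive spins lie in $Y$. Only the non-exceptional flips which raise a
spin have to be examined. A flip $-1\to0$ of this kind has $S\ge-2$. Its
site has a positive neighbor or two non-negative ones, and so belongs to
$Y$. A flip $0\to+1$ of this kind, at a site $x$, has $S\ge2$. If $x$
has a negative neighbor $y$, its other three neighbors are positive. Two
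neighbors of $y$ are then adjacent to positive spins, and $y\in Y$.

Finally, each changed spin is joined to the site of an earlier birth by
a path of sites which have been changed during the excursion. This path
lies in one component of $Y$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p4}]
Fix an integer $k_0>\Gamma$. Consider the following two events.

The first one is that, for all $x\in V$ and $t\le T+\tau$, there are at
most $k_0$ sparks within distance $\beta^4$ of $x$ in the time interval
$(t-(k_0+2)\tau,t]$. The mean number of sparks in such a region is at
most $e^{-\beta}$. By a union bound, the event fails with probability at
most $T^3e^{-k_0\beta+o(\beta)}$.

The second one is that, for every rectangle $\Lambda\subset V$ with
sides at most $\beta^4$ and every multiple $u\le T+\tau$ of $\tau$, the
process in $\Lambda$ started from $\bs$ at time $u$ satisfies
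\eqref{star} up to time $u+(k_0+1)\tau$. By Lemma \ref{exc}, it fails
with probability at most $T^3e^{-\beta\Gamma+o(\beta)}$. Both bounds
vanish.

We claim that on these events the process in $V$ satisfies \eqref{star}
up to time $T+\tau$. If not, let $t>0$ be the first time at which
\eqref{star} fails, say at the site $x$. By the first event there is a
multiple $u$ of $\tau$, with $t-(k_0+1)\tau\le u<t$, such that either
$u=0$ or there is no spark within distance $\beta^4$ of $x$ during
$(u-\tau,u]$. There is also an integer $0\le\ell<\beta^4/3$ such that no
spark occurs within distance $\beta^3$ of the set
$\Sigma=\{y:|y-x|=\ell+1\}$ during $(u-\tau,t]$.

Let $\Lambda=\{y\in V:|y-x|\le\ell\}$. Since \eqref{star} holds before
time $t$, all spins of $\Lambda$ are equal to $s$ at time $u$, and all
spins of $\Sigma$ are equal to $s$ during $[u,t)$. On
$\Lambda\times[u,t]$ the process therefore coincides with the process in
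$\Lambda$ started from $\bs$ at time $u$. This contradicts the second
event, and proves the claim.

To conclude, note that the probability of a spark within distance
$r+\beta^3$ of a given site during $I_{j-1}\cup I_j$ is at most
$e^{-\beta}$.
\end{proof}

\section{The emergence of a supercritical droplet}
\label{s5}

When $s=-1$, we assume in this section that direct flips are allowed.
Let
\begin{equation}
\label{gamma}
\gamma\;=\;\Gamma(b)/3\ \text{ if } s=0\;,\qquad
\gamma\;=\;\tfrac43\,\Gamma(a)\ \text{ if } s=-1\;.
\end{equation}

\begin{proposition}
\label{p5}
Fix $n\ge1$ and $\gamma'>\gamma+1$. Under $\PP_\bs$, with probability
tending to one, an $n\times n$ plus droplet appears within distance
$e^{\gamma'\beta}$ of the origin before time $e^{\gamma'\beta}$.
\end{proposition}

The next two lemmata concern the process in a fixed square $\Lambda$.

\begin{lemma}
\label{row}
Let $\eta$ be equal to $s+1$ on a union of rectangles and to $s$
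elsewhere. Assume that the rectangles are at mutual $\ell^1$-distance at
least $3$ and that all their sides have length at least $k\ge2$. Let
$x\in\Lambda$ be adjacent to one of them. Starting from $\eta$, with
probability at least $c_0\,e^{-\beta(2-kg)_+}$, the process jumps from
$\eta$ to $\eta^{x,s+1}$ before time $e^{(2-g)\beta}$, and no spin
outside the rectangles flips earlier.
\end{lemma}

\begin{proof}
Let $E=\min\{(k-1)g,\,2-g\}$. Let $\ms D$ be the set of configurations
obtained from $\eta$ by resetting to $s$ a number $j<E/g$ of spins,
without changing the perimeter of the set of $(s+1)$-spins. Such a
configuration has energy $\HH(\eta)+jg$.

We check that each flip which leaves $\ms D$ leads to an energy at least
$\HH(\eta)+E$. Since $j+1<k$, no flip empties a row or a column of a
rectangle. A site outside the rectangles has at most one neighbor in
them. Hence no flip between $s$ and $s+1$ lowers the perimeter. If it
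raises the perimeter, it costs at least $2-g$. If it preserves the
perimeter and leaves $\ms D$, it leads to the energy
$\HH(\eta)+(j+1)g\ge\HH(\eta)+E$. Moreover, as the perimeter cannot be
lowered, an $s$-spin has at most two neighbors with spin $s+1$, and an
$(s+1)$-spin has at least two. By \eqref{cost}, a flip to the third spin
value then costs more than $2$.

By Lemma \ref{rev}(i), for $u\le c_0e^{\beta E}$,
\begin{equation*}
\PP_\eta[\,\sigma_u=\eta\,,\,H_{\ms D^c}>u\,]\;\ge\;
1-C_0\,u\,e^{-\beta E}-C_0\,e^{-\beta g}\;\ge\;1/2\;.
\end{equation*}
The jump to $\eta^{x,s+1}$ has rate $e^{-(2-g)\beta}$. Integrate over
$u$, and note that $2-g-E=(2-kg)_+$.
\end{proof}

\begin{lemma}
\label{coll}
Fix $n\ge1$. There is a fixed square $\Lambda$ with the following
property. Starting from $\bs$, with probability at least $p_\beta$, the
process in $\Lambda$ creates an $n\times n$ plus droplet before time
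$\tau$, without having flipped any spin within distance $2$ of
$\Lambda^c$. Here
\begin{equation*}
p_\beta\;=\;e^{-\beta\Gamma(b)-o(\beta)}\ \text{ if } s=0\;,\qquad
p_\beta\;=\;e^{-3\beta\Gamma(a)-o(\beta)}\ \text{ if } s=-1\;.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $n$ is odd and that $n\ge n_g+2$. We first build a
prescribed rectangle of $(s+1)$-spins with sides larger than $n_g$.
Other such rectangles may already be present, at $\ell^1$-distance at
least $3$ from it and from each other.

Force a $2\times2$ square inside the prescribed rectangle. The uphill
flips cost $4-g$, $2-g$ and $2-g$. Then add rows and columns one at a
time, through the shapes $2\times3$, $3\times3$, $3\times4$, and so on
until both sides exceed $n_g$, and in any order afterwards. Each new row
is started by Lemma \ref{row} and completed by forced downhill flips.
Since
\begin{equation*}
8-3g\;+\;2\sum_{k=2}^{n_g}(2-kg)\;=\;\Gamma\;,
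\end{equation*}
the construction succeeds within time $C_0e^{(2-g)\beta}$ with
probability at least $c_0e^{-\beta\Gamma}$. This proves the lemma for
$s=0$.

\begin{figure}[!h]
\centering
\begin{tikzpicture}[scale=.24]
\foreach \k in {0,15,30}{
\begin{scope}[shift={(\k,0)}]
\draw[thick] (0,-5) grid (6,-1);
\draw[thick] (-5,-1) grid (-1,6);
\draw[thick] (1,1) grid (6,6);
\end{scope}}
\foreach \k in {15,30}{
\begin{scope}[shift={(\k,0)}]
\draw[thick] (-1,-1) grid (6,0);
\draw[thick] (-1,-2) grid (0,6);
\foreach \i in {1,3,5}{
\draw[thick] (\i,0) rectangle ++(1,1);
\draw[thick] (0,\i) rectangle ++(1,1);}
\end{scope}}
\foreach \i in {0,2,4}{
\fill (15+\i,0) rectangle ++(1,1);
\fill (15,\i) rectangle ++(1,1);}
\fill (30,0) rectangle (35,5);
\end{tikzpicture}
\caption{The collision, drawn for $n=5$. Empty squares are $0$-spins and
filled squares are $+1$-spins. From left to right: the three rectangles,
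the configuration after step (3), and the one after step (4).}
\label{fig}
\end{figure}

For $s=-1$, build one after the other the three rectangles
\begin{equation*}
[0,n]\times[-n,-2]\;,\qquad[-n,-2]\times[-1,n]\;,\qquad[1,n]^2\;.
\end{equation*}
They are at mutual $\ell^1$-distance $3$; see Figure \ref{fig}. This has
probability at least $c_0e^{-3\beta\Gamma(a)}$. By Lemma \ref{row}, with
probability at least $c_0$ the spin at $(-1,-2)$ then flips to $0$.
Force next the following flips.
\begin{itemize}
\item[(1)] Flip to $0$ the spins at $(i,-1)$ for $i=-1,\dots,n$, and
then the ones at $(-1,i)$ for $i=0,\dots,n$.
\item[(2)] Flip to $0$ the spins at $(i,0)$ and $(0,i)$ for $i$ odd,
$1\le i\le n$.
\item[(3)] Flip directly to $+1$ the spins at $(i,0)$ and $(0,i)$ for
$i$ even, $0\le i\le n-1$.
\item[(4)] Flip to $+1$ the spins at $(i,0)$ and $(0,i)$ for $i$ odd,
$1\le i\le n-2$, and then the ones of $[1,n-1]^2$ in lexicographic
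order.
\end{itemize}
In (1) and (2) each flipped site has two neighbors with spin $0$. In (3)
it has four. In (4) it has two positive neighbors and no negative one.
By (F1)--(F3), all these flips are downhill. By \eqref{force}, the
sequence has probability at least $c_0\rho^n=e^{-o(\beta)}$. At its end
$[0,n-1]^2$ is a plus droplet. The total time is at most
$C_0e^{(2-g)\beta}<\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p5}]
Fix $2<\kappa_1<\Gamma/3$, and let $T=e^{\kappa_1\beta}$. Let
$V'\subset V$ be concentric squares of sides $\lceil\beta T\rceil$ and
$\lceil4\beta T\rceil$. In this proof a \emph{seed} is an $n\times n$
plus droplet contained in $V'$. Let $\pi$ be the probability that the
process in $V$ has a seed before time $T$.

Pack $V'$ with disjoint translates $\Lambda_i$ of the square of Lemma
\ref{coll}. There are at least $c_0T^3/\tau$ pairs $(i,j)$ such that
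$I_j\subset[0,T]$. For each of them, let $F_{ij}$ be the event that no
seed appears up to the end of $I_j$ and that all spins within distance
one of $\Lambda_i$ are equal to $s$ during $I_j$. By Proposition
\ref{p4}, $\PP_\bs[F_{ij}]\ge3/4-\pi$.

Let $F'_{ij}$ be the same event for the process in which the rings in
$\Lambda_i\times I_j$ are erased. On $F_{ij}$ these rings have no
effect, so that $F_{ij}\subset F'_{ij}$. Let $G_{ij}$ be the event of
Lemma \ref{coll} for the process in $\Lambda_i$ started from $\bs$ at
time $j\tau$. It depends only on the erased rings, and it is therefore
independent of $F'_{ij}$.

On $F'_{ij}\cap G_{ij}$, from time $j\tau$ until a seed appears, the
process in $V$ coincides with the process in $\Lambda_i$ inside
$\Lambda_i$, and with the modified process outside. Indeed, in both
processes the spins on either side of the boundary of $\Lambda_i$ remain
equal to $s$. The first seed thus appears in $\Lambda_i$ during $I_j$.
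In particular, these events are disjoint, and
\begin{equation*}
\pi\;\ge\;c_0\,(T^3/\tau)\,p_\beta\,(3/4-\pi)\;,\qquad\text{so that}
\qquad\pi\;\ge\;\min\big\{1/4\,,\,c_0\,p_\beta T^3/\tau\big\}\;.
\end{equation*}

Place $\lceil\beta/\pi\rceil$ disjoint translates of $V$ around the
origin. They fit within distance
\begin{equation*}
e^{o(\beta)}\,\max\big\{\,T\,,\,(\tau/p_\beta T)^{1/2}\big\}\;,
\end{equation*}
which is smaller than $e^{\gamma'\beta}$ if $\kappa_1$ is close enough
to $\Gamma/3$. The processes in these squares are independent, and one
of them has a seed before time $T$ with probability at least
$1-e^{-\beta}$. By \eqref{cone} and a union bound, the same holds for
the infinite process, up to a vanishing error.
\end{proof}

\section{The growth of a supercritical droplet}
\label{s6}

In this section the initial configuration is arbitrary, apart from the
stated conditions, and so is $\rho\in[0,1]$. By the strong Markov
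property, all estimates can be applied at stopping times.

\begin{proposition}
\label{p6}
For every $\varepsilon>0$ there is $n$ with the following property. Fix
$\gamma'>4$ and $\kappa>\gamma'+4$. If $\sigma$ has an $n\times n$ plus
droplet within distance $e^{\gamma'\beta}$ of the origin, then, for
$\beta$ large,
\begin{equation*}
\PP_\sigma[\,\sigma_t(o)=+1\,]\;\ge\;1-\varepsilon
\quad\text{for all } e^{\kappa\beta}/2\le t\le e^{\kappa\beta}\;.
\end{equation*}
\end{proposition}

We use here a different construction of the process. Uphill flips have
rate at most $e^{-b\beta}$. We let them occur only at the points, called
\emph{marks}, of independent Poisson processes of rate $2e^{-b\beta}$,
one for each site. Downhill flips are triggered by other clocks. When
two downhill flips are available at $x$, one of them leads to $0$ and
the other is direct. We then flip the spin at rate $1+\rho$, and we
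choose between the two with the first unused \emph{coin} of an i.i.d.
sequence attached to $x$. Each coin selects $0$ with probability
$1/(1+\rho)\ge1/2$. Marks, clocks and coins are independent.

Fix $Q\ge10$, and let $m=\lceil\beta^2\rceil$. The constants $K$, $n_1$,
$c_0$ and $C_0$ below depend on $Q$. The first lemma bounds the number
of flips through a weighted energy, in the manner of \cite{nns00}.

\begin{lemma}
\label{budget}
There is $K$ with the following property. Let $U$ be a set of at most
$5\beta^4$ sites. On an event which depends only on the marks, and whose
probability is at least $1-e^{-Q\beta}$, the set $U$ receives at most
$K$ marks during $[0,\beta^5]$, and each site of $U$ flips at most $K$
times during $[0,\beta^5]$. Moreover, the probability that $U$ contains
an unstable site at all times of $[1,\beta^5]$ is at most
$2e^{-Q\beta}$.
\end{lemma}

\begin{proof}
Fix $x\in U$. Let $\psi(y)=e^{-\theta|y-x|}$, where $\theta>0$, and let
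\begin{equation*}
\Psi(\sigma)\;=\;\sum_y\psi(y)\Big\{\frac12\sum_{z\sim y}
\big(\sigma(z)-\sigma(y)\big)^2-\lambda\sigma(y)^2-h\sigma(y)\Big\}\;.
\end{equation*}
This function is bounded. A flip at $y$ with cost $\Delta$ changes it by
$\psi(y)\Delta$, up to an error of at most $8(e^\theta-1)\psi(y)$. Fix
$\theta$ such that this error is at most $b\psi(y)/2$. A downhill flip
at $y$ then lowers $\Psi$ by at least $b\psi(y)/2$, and an uphill flip
raises it by at most $C_0\psi(y)$.

Hence $x$ flips at most $C_0(1+Z_x)$ times during $[0,\beta^5]$, where
$Z_x$ is the sum of $\psi(y)$ over all marks $(y,t)$ with $t\le\beta^5$.
For $u=b\beta/2$,
\begin{equation*}
\EE\big[e^{uZ_x}\big]\;\le\;
\exp\Big\{2\beta^5e^{-b\beta}\,e^u\sum_y\psi(y)\Big\}\;\le\;2\;.
\end{equation*}
Thus $\PP[Z_x>k]\le2e^{-kb\beta/2}$ for all $k$. The number of marks in
$U$ is a Poisson variable with mean $e^{-b\beta+o(\beta)}$. The first
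claim follows from a union bound.

As long as $U$ contains an unstable site, flips occur in $U$ at rate at
least one. The probability that this lasts throughout $[1,\beta^5]$ and
produces at most $5K\beta^4$ flips is at most $e^{-c_0\beta^5}$. This
proves the second claim.
\end{proof}

A \emph{bar} of height $\ell$ is a translate of $[1,4]\times[1,\ell]$
whose spins are positive, and such that the spins of the corresponding
translate of $[1,4]\times\{0,\ell+1\}$ are non-negative. It \emph{holds
at depth} $d$ if the spins of its core $\{2,3\}\times[d,\ell+1-d]$
remain positive during $[0,\beta^5]$.

\begin{lemma}
\label{bars}
Suppose that at time $0$ a set $U$ of at most $5\beta^4$ sites contains
$r$ bars of height $\ell$, together with their end rows, in disjoint
sets of columns. Let $1\le d\le\ell/3$. The probability that none of
them holds at depth $d$ is at most $e^{-Q\beta}+e^{-c_0d(r-K)}$. The
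probability that a given one does not hold at depth $d$ is at most
$e^{-c_0d}+o(1)$.
\end{lemma}

\begin{proof}
Consider the bar $[1,4]\times[1,\ell]$. Its \emph{caps} at depth $i$ are
the sets $[1,4]\times\{i-1,i\}$ and
$[1,4]\times\{\ell+1-i,\ell+2-i\}$. A cap is \emph{locked} if, at each
of its eight sites, the first $K$ coins select $0$. This has probability
at least $2^{-8K}$. The caps at odd depths $i\le d$ are disjoint. Hence,
with probability at least $1-e^{-c_0d}$, there is a locked cap at depth
at most $d$ at each end of the bar.

Suppose that this is the case, that the event of Lemma \ref{budget}
occurs, and that $[1,4]\times[0,\ell+1]$ receives no mark. Let $M$ be
the part of the columns $2$ and $3$ which extends from the inner row of
one locked cap to the inner row of the other. Initially, $M$ is positive
and the two caps are non-negative. No flip can end this state of
affairs. Indeed, a site of a cap has two neighbors in the cap, so that
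the flip $0\to-1$ is uphill. The downhill flip $+1\to-1$ is excluded
there by the coins. A site of $M$ has either three positive neighbors,
or two positive and two non-negative ones. It thus has $S\ge2$ and is
stable. The bar therefore holds at depth $d$.

On the event of Lemma \ref{budget} at least $r-K$ bars receive no mark,
and a given bar receives none with probability $1-o(1)$. Since the coins
are independent of the marks, both bounds follow.
\end{proof}

For a droplet of bounded size, Lemma \ref{bars} gives a probability of
damage which does not vanish with $\beta$, while the droplet may have to
wait an exponentially long time before it grows. The next lemma
overcomes this difficulty. It shows that any disturbance which might
damage the droplet is much more likely to enlarge it.

\begin{lemma}
\label{step}
There is $n_1$ with the following property. Suppose that
$R=[1,w]\times[1,\ell]$ is a plus droplet at time $0$, and that
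$n_1\le w,\ell\le2m$. There are a stopping time $1\le T_1\le\beta^5$ and
intervals $I\subset[0,w+1]$, $J\subset[0,\ell+1]$, determined at time
$T_1$, such that $I\times J$ is a plus droplet at time $T_1$ whenever it
is not empty, and
\begin{itemize}
\item[(a)] $\PP[\,J\supset[1,\ell+1]\,]\ge c_0e^{-4\beta}$ and
$\PP[\,J\supset[0,\ell]\,]\ge c_0e^{-4\beta}$;
\item[(b)] $\PP[\,J\not\supset[1,\ell]\,]\le e^{-c_0w}+C_0e^{-Q\beta}$;
\item[(c)] $\PP[\,|J|\le\ell-d\,]\le
e^{-c_0wd}\,\PP[\,|J|>\ell\,]+C_0e^{-Q\beta}$ for $1\le d\le\ell$.
\end{itemize}
The same bounds hold for $I$, with $w$ and $\ell$ exchanged.
\end{lemma}

We start with some definitions. Let $U=[-1,w+2]\times[-1,\ell+2]$. Let
$T_1$ be the minimum of $\beta^5$ and of the first time $t\ge1$ at which
all sites of $U$ are stable. If $U$ contains an unstable site at time
$T_1$, set $I=J=\varnothing$. By Lemma \ref{budget}, this has
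probability at most $2e^{-Q\beta}$.

Otherwise, let $J$ be the union of the intervals
$J'\subset[0,\ell+1]$ which contain $[\ell/3,2\ell/3]$ and for which
$\{x\}\times J'$ is positive at time $T_1$ for some $x\in[w/3,2w/3]$.
Define $I$ in the same way from horizontal segments. Each of these
vertical segments meets each of the horizontal ones. By Lemma
\ref{stable}, $I\times J$ is a plus droplet if it is not empty.

Choose $r=\lfloor w/20\rfloor$ disjoint \emph{strips}
$[x,x+5]\times[0,\ell+1]$ with columns in $[w/3,2w/3]$. The \emph{end
rows} of a strip are its rows $0$ and $\ell+1$. A strip is
\emph{spoiled} from the first time an uphill flip occurs in it, other
than a flip $0\to+1$ in an end row. Let $\zeta$ be the first time at
which an unspoiled strip has a positive spin in an end row.

\begin{asser}
\label{inv}
At all times $t\le\zeta$, the end rows of an unspoiled strip are
non-negative, and its four central columns form a bar of height $\ell$.
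\end{asser}

\begin{proof}
This is true at time $0$, so assume that $\zeta>0$. Let $z$ be any of
the four sites of the strip which lie in an outer column and in row $1$
or row $\ell$. Let $z'$ be its vertical neighbor in $R$. The following
conditions hold at time $0$:
\begin{itemize}
\item[(i)] the four central columns are positive in the rows
$1,\dots,\ell$;
\item[(ii)] the spins of the end rows are equal to $0$;
\item[(iii)] $\sigma(z)\ge0$, and $\sigma(z')\ge0$ whenever
$\sigma(z)=+1$.
\end{itemize}
It is enough to check that the only downhill flips which violate them
are the flips $0\to+1$ in an end row. Each site in (i) has $S\ge2$. Each
site in (ii) has a positive neighbor or two non-negative ones, and
cannot flip to $-1$. The site $z$ has a positive neighbor and a neighbor
with spin $0$. Thus $S(z)\ge-1$, and $z$ cannot flip from $0$ to $-1$.
If $\sigma(z)=+1$, then $S(z)\ge0$ and $S(z')\ge0$, and neither site can
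flip to $-1$. If $\sigma(z')=-1$, then $S(z)\le1$, and $z$ cannot flip
from $0$ to $+1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
By symmetry it is enough to consider $J$. Let $q=\PP[\zeta\le T_1]$.

We first bound the losses. Up to an error $C_0e^{-Q\beta}$, at most $K$
strips are spoiled before time $\beta^5$, and $U$ is stable at time
$T_1$. If in addition $\zeta>T_1$, then $J\supset[1,\ell]$ by Assertion
\ref{inv}. If $\zeta\le T_1$, there are at least $r-K$ bars at time
$\zeta$, and we apply Lemma \ref{bars} from that time. Therefore, for
$1\le d\le\ell/3$,
\begin{equation}
\label{loss}
\PP\big[\,J\not\supset[d,\ell+1-d]\,\big]\;\le\;
q\,e^{-c_0d(r-2K)}\;+\;C_0\,e^{-Q\beta}\;.
\end{equation}
For $n_1$ large, this gives (b).

We turn to the gains. Suppose that the central columns of the strip
$[x,x+5]\times[0,\ell+1]$ form a bar, that its end rows are
non-negative, and that the spin at $(j,\ell+1)$ is positive for some
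$x\le j\le x+5$. Prescribe the following flips. First flip to $0$ the
negative spins of $[x,x+5]\times\{\ell+2\}$, starting from column $j$
and moving outwards. Then flip to $+1$ the $0$-spins of
$[x+1,x+4]\times\{\ell+1\}$, again moving away from column $j$. These
flips are downhill by (F1) and (F2).

Forbid all other flips in the rows $0$, $1$, $\ell$, $\ell+1$, $\ell+2$
of these six columns, and all other uphill flips in the strip. The
remaining sites of the bar have three positive neighbors and cannot
change. By \eqref{force}, with probability at least $c_0$ we obtain a
bar of height $\ell+1$ within one unit of time. By Lemma \ref{bars}, it
then holds at depth $1$ with probability at least $c_0$. The same
argument applies at the lower end of the strip.

Apply this at time $\zeta$, on the event $\{\zeta\le T_1\}$. Until the
prescribed flips are completed, $U$ contains an unstable site. They are
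thus completed by time $T_1$ if $U$ is stable at that time. Hence
\begin{equation}
\label{gain}
\PP[\,|J|>\ell\,]\;\ge\;c_0\,q\;-\;2e^{-Q\beta}\;.
\end{equation}

We may also apply it at time $0$, after forcing, if necessary, a flip
$0\to+1$ at $(x+2,\ell+1)$. This site has $S\ge0$, so the flip costs
less than $4$. As $T_1\ge1$, we get
$\PP[J\supset[1,\ell+1]]\ge c_0e^{-4\beta}-2e^{-Q\beta}$. Together with
the symmetric bound, this proves (a).

By (a) and \eqref{gain}, $q\le C_0\PP[|J|>\ell]$. If $|J|\le\ell-d$,
then $J$ does not contain $[d',\ell+1-d']$, where
$d'=\min\{\lceil d/2\rceil,\lfloor\ell/3\rfloor\}\ge d/4$. For $n_1$
large, (c) follows from \eqref{loss}.
\end{proof}

\begin{lemma}
\label{small}
For every $\varepsilon>0$ there is $n$ with the following property. If
there is an $n\times n$ plus droplet at time $0$, then, with probability
at least $1-\varepsilon$, an $m\times m$ plus droplet appears within
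distance $e^{4\beta+o(\beta)}$ of it before time $e^{4\beta+o(\beta)}$.
\end{lemma}

\begin{proof}
Take $Q=10$, and let $n\ge2n_1$ be so large that
$\sum_{d\ge1}2^de^{-c_0nd/2}\le1/4$, where $c_0$ is the constant of
Lemma \ref{step}(c). Apply Lemma \ref{step} repeatedly. After each step,
replace the droplet by $I\times J$, trimmed so that its sides do not
exceed $2m$. Denote the successive sides by $w_j$, $\ell_j$, and stop at
the first index $\nu$ for which $\min\{w_j,\ell_j\}\le n/2$.

Condition on the first $j$ steps, assume that $j<\nu$, and let $p$ be
the conditional probability that $|J|>\ell_j$. By Lemma \ref{step}(a)
and (c), if $\ell_j<2m$,
\begin{equation}
\label{drift}
\EE[\,\ell_{j+1}-\ell_j\,]\;\ge\;p-\frac p4-C_0\,m\,e^{-10\beta}
\;\ge\;c_0\,e^{-4\beta}\;.
\end{equation}
For $k\le m$, let $f_k(\ell)=\min\{1,2^{k-\ell}\}$. Trimming changes
$f_k$ by at most $2^{-m}$. Hence, by Lemma \ref{step}(c), if
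$\ell_j\ge k$,
\begin{equation}
\label{super}
\begin{aligned}
\EE[\,f_k(\ell_{j+1})\,]-f_k(\ell_j)\;&\le\;
f_k(\ell_j)\Big(-\frac p2+\frac p4\Big)
+C_0\,m\,e^{-10\beta}+2^{-m}\\
&\le\;e^{-9\beta}\;.
\end{aligned}
\end{equation}
The same inequalities hold for $w_j$.

Let $N=\lceil\beta^3e^{4\beta}\rceil$. By \eqref{super} with $k=n/2$ and
optional stopping, $\PP[\nu\le N]\le2^{1-n/2}+o(1)$. By \eqref{drift},
the probability that $\nu>N$ and that $\ell_j$ does not reach $2m$
within $N$ steps is at most $C_0me^{4\beta}/N=o(1)$. By \eqref{super}
with $k=m$, the probability that $\ell_j$ reaches $2m$ and then falls to
$m$ or less within $N\wedge\nu$ steps is $o(1)$. The same holds for
$w_j$.

Thus $w_N,\ell_N>m$ with probability at least $1-2^{1-n/2}-o(1)$. To
conclude, note that each step lasts at most $\beta^5$ and extends the
droplet by at most one unit in each direction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p6}]
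By Lemma \ref{small}, with probability at least $1-\varepsilon/2$ an
$m\times m$ plus droplet appears within distance $2e^{\gamma'\beta}$ of
the origin before time $e^{\kappa\beta}/8$. From that time on, apply
Lemma \ref{step} repeatedly to an $m\times m$ droplet, with
$Q=\kappa+10$.

By (b), the square is again a plus droplet at the end of a step with
probability at least $1-C_0e^{-Q\beta}$. By (a) and (b), its translate
by a prescribed unit vector is a plus droplet at the end of the step
with probability at least $c_0e^{-4\beta}$. We prescribe a direction
which brings the center of the square closer to the origin, and we move
the square whenever this happens. Once the square is centered, we keep
it fixed.

Each step lasts at least one unit of time. With probability tending to
one, the droplet is therefore not lost before time $e^{\kappa\beta}$.
The expected number of steps until it is centered or lost is at most
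$C_0e^{(\gamma'+4)\beta}$, and each of them lasts at most $\beta^5$.
Since $\kappa>\gamma'+4$, with probability tending to one it is centered
before time $e^{\kappa\beta}/4$.

Fix $t\in[e^{\kappa\beta}/2,e^{\kappa\beta}]$. The first step which ends
after time $t-\beta^5$ ends by time $t$. At that moment the droplet
contains a bar of height $m$ whose core at depth $\lfloor m/3\rfloor$
contains the origin. By Lemma \ref{bars}, this bar holds at that depth
with probability $1-o(1)$. In this case $\sigma_t(o)=+1$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}
\label{s7}

We start with the lower bounds on the relaxation time. Let
$s\in\{-1,0\}$ and $\kappa<\Gamma(g)/3$. Choose $\kappa_1$ such that
$\max\{\kappa,2\}<\kappa_1<\Gamma(g)/3$, and let $V$ be a square of side
$\lceil4\beta e^{\kappa_1\beta}\rceil$ centered at the origin. By
\eqref{cone}, with probability tending to one the infinite process and
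the process in $V$ agree at the origin up to time $e^{\kappa_1\beta}$.
By Proposition \ref{p4}, $\PP_\bs[\sigma_t(o)=s]\to1$ for
$t=e^{\kappa\beta}$. This proves the first part of Theorem \ref{t1} and
Theorem \ref{t2}(a).

Assume that $\rho=0$. Spins then change by one unit at a time. By
\eqref{cost}, the rate at which a spin increases is non-decreasing in
$S$, and the rate at which it decreases is non-increasing in $S$. The
basic coupling therefore preserves the order of the configurations, and
\begin{equation*}
\PP_\moins[\,\sigma_t(o)=+1\,]\;\le\;\PP_\zero[\,\sigma_t(o)=+1\,]\;.
\end{equation*}
Theorem \ref{t2}(b) follows from the first part of Theorem \ref{t1}.

It remains to prove the upper bounds. Recall the definition
\eqref{gamma} of $\gamma$, and note that $\gamma>3$. Fix
$\kappa>\gamma+5$, and choose $\gamma+1<\gamma'<\kappa-4$. Given
$\varepsilon>0$, let $n$ be as in Proposition \ref{p6}. By Proposition
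\ref{p5}, with probability tending to one an $n\times n$ plus droplet
appears within distance $e^{\gamma'\beta}$ of the origin before time
$e^{\gamma'\beta}$. Apply the strong Markov property at the first such
time, and then Proposition \ref{p6}, to get that
\begin{equation*}
\liminf_{\beta\to\infty}\PP_\bs[\,\sigma_t(o)=+1\,]\;\ge\;1-\varepsilon
\quad\text{for } t=e^{\kappa\beta}\;.
\end{equation*}
As $\varepsilon$ is arbitrary, the limit is equal to one. For $s=0$ this
is the second part of Theorem \ref{t1}, and for $s=-1$ it is Theorem
\ref{t2}(c). \qed

\end{document}
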